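\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\textit{\roman*})},ref={\textrm{\roman*}},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
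\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Multiplicative sequences on thin automatic sets]{On multiplicative sequences restricted to thin automatic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a multiplicative sequence which agrees with a non-vanishing automatic sequence on an automatic set of dimension greater than $1/2$ is a Dirichlet character away from finitely many primes. This extends the theorem conjectured by Bell, Bruin and Coons to sets as thin as the ternary Cantor integers. The main step is to show that $\gg M^2/(\log M)^8$ fractions of height at most $M$ are quotients of two elements of such a set. For the latter statement the threshold $1/2$ is optimal.
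\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Finite automata can compute very few multiplicative sequences. Bell, Bruin and Coons \cite{BBC} conjectured that any such sequence is eventually periodic along the primes. This was proved by Konieczny \cite{Kon} and by Klurman and Kurlberg \cite{KK}, and a full classification followed in \cite{KLM}. There are extensions to asymptotically automatic sequences \cite{Kon2} and to Mahler series \cite{BS}. In all of these results, the hypothesis concerns all or almost all terms of the sequence.

We ask how small a part of a multiplicative sequence an automaton needs to compute before the same rigidity sets in. Define the \emph{dimension} of a set $E\subset\NN$ by
\[
\dim E:=\limsup_{N\to\infty}\frac{\log\#(E\cap[1,N])}{\log N}.
\]
The following sets are automatic, have density zero, and have dimension greater than $1/2$: the integers with no ternary digit $2$, the integers with no two adjacent binary digits $1$, and the integers written with four given decimal digits.

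\begin{alphatheorem}\label{thm:A}
Let $E\subset\NN$ be a $k$-automatic set with $\dim E>1/2$, let $a\colon\NN\to\CC$ be $k$-automatic and let $f\colon\NN\to\CC$ be multiplicative. Suppose that $f(n)=a(n)\neq0$ for all $n\in E$. Then there is a Dirichlet character $\chi$ to some modulus $\Delta$ such that $f(n)=\chi(n)$ for all $n\in\NN$ coprime to $\Delta$.
\end{alphatheorem}

Apart from multiplicativity, nothing is assumed about $f$ outside $E$. The theorem shows, for instance, that the Liouville function takes both signs infinitely often on every automatic set of dimension greater than $1/2$. It contains the dense case of the main theorem of \cite{Kon}, and its proof does not use the theorem of Elliott and Kish \cite{EK} on which that case rests.

To prove Theorem \ref{thm:A} we need many multiplicative relations between elements of $E$. They are supplied by our second result.

\begin{alphatheorem}\label{thm:B}
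Let $E\subset\NN$ be an automatic set with $\dim E>1/2$. Then there are coprime $\Delta,a_0\in\NN$ and a constant $C>1$ with the following property. For each sufficiently large $M$ there is an interval $I_M\subset[1/C,C]$ of length at least $C^{-1}(\log M)^{-8}$ such that, whenever $m_1,m_2\leq M$ are positive integers coprime to each other and to $\Delta$ with
\[
m_1\equiv a_0m_2\pmod\Delta,\qquad m_1/m_2\in I_M,
\]
there exists $n\in\NN$ coprime to $m_1m_2$ with $m_1n\in E$ and $m_2n\in E$.
\end{alphatheorem}

Let $R_E(M)$ be the number of reduced fractions $m_1/m_2$ with $m_1,m_2\leq M$ which are quotients of two elements of $E$. The next statement shows that $1/2$ cannot be lowered in Theorem \ref{thm:B}.

\begin{corollary}\label{cor:main}
Let $E\subset\NN$ be a nonempty automatic set.
\begin{enumerate}
\item If $\dim E>1/2$ then $R_E(M)\gg M^2/(\log M)^8$. Moreover, for some $\Delta$, each positive integer $n\equiv1\pmod\Delta$ is a product of quotients of elements of $E$.
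\item If $\dim E<1/2$ then $R_E(M)\ll M^{2-c}$ for some $c>0$.
\end{enumerate}
\end{corollary}

Quotients of integers with restricted digits have been studied for particular digit sets. Loxton and van der Poorten \cite{LvdP} showed that each odd integer is a quotient of two integers with digits $0,\pm1$ in base $4$; see also \cite{ADRS} and \cite{BMRS}. For the link between product representations and sets which determine an arithmetic function, see \cite{Ell}. Deep multiplicative information is available for digit sets whose Fourier transform has small $\ell^1$ norm, above all through the work of Maynard \cite{May}. We assume nothing about $E$ beyond automaticity and a bound on the dimension, and we know of no earlier result of the above kind under such a hypothesis.

\begin{remark}
We do not know whether the logarithmic loss in Theorem \ref{thm:B} can be removed, nor whether Theorem \ref{thm:A} holds for all sets of positive dimension.
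\end{remark}

Theorem \ref{thm:A} and Corollary \ref{cor:main} are deduced from Theorem \ref{thm:B} in Section \ref{sec:Characters}. As in \cite{LvdP}, a representation of $m_1/m_2$ as a quotient is a path in a graph of carries. In Section \ref{sec:Smooth} we construct rational directions in which the projection of a Cantor measure is smooth over a range of scales, both in the real and in the $b$-adic sense. In Section \ref{sec:Complete} we show that in such a direction an inhomogeneous version of the problem can be solved exactly, for every right hand side in a large open set. In Section \ref{sec:Quotients} we pass to nearby directions, treating the perturbation as the right hand side. The only deep external input is a theorem of Shmerkin \cite{Shm}.

\subsection{Basics and notation}

A set $E\subset\NN$ is \emph{$k$-automatic} if the base $k$ expansions of its elements form a regular language. A sequence is $k$-automatic if it takes finitely many values and its level sets are $k$-automatic. A sequence $f$ is \emph{multiplicative} if $f(mn)=f(m)f(n)$ for coprime $m,n$. We write $\norm{\xi}$ for the distance from $\xi\in\RR$ to $\ZZ$, and $\nu_p$ for the $p$-adic valuation. Distances between probability laws are measured in total variation.

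We let $\ZZ_b$ be the ring of $b$-adic integers and put $\QQ_b:=\ZZ_b[1/b]=\prod_{p\mid b}\QQ_p$. The notation $q\mid b^\infty$ means that $q$ divides a power of $b$. For $D\subset\{0,1,\dots,b-1\}$ we put
\[
D_j:=\Big\{\sum_{0\leq i<j}d_ib^i\Big\}\subset\ZZ,\qquad
\cC_\infty:=\Big\{\sum_{i\geq1}d_ib^{-i}\Big\}\subset\RR,\qquad
\cC_b:=\Big\{\sum_{i\geq0}d_ib^{i}\Big\}\subset\ZZ_b,
\]
where all $d_i$ range over $D$.

\begin{lemma}\label{lem:reduction}
Let $E$ be automatic with $\dim E>1/2$. Then there are $b\geq2$ and $D\subset\{0,\dots,b-1\}$ with
\begin{equation}\label{eq:D}\tag{$\dagger$}
0\in D,\qquad\gcd D=1,\qquad(\#D)^2>b,
\end{equation}
as well as $\Lambda\in\NN$ and rationals $\alpha>0$, $\beta\neq0$, such that $\Lambda(\alpha b^j+v+\beta)\in E$ for all $j\geq1$ and $v\in D_j$.
\end{lemma}
\begin{proof}
Take a deterministic automaton for $E$ and discard the states which lie on no accepting path. Its adjacency matrix has spectral radius greater than $\sqrt k$. Considering traces of its powers, we find a state and a length $l$ with more than $k^{l/2}$ loops of length $l$ at that state. Hence there are words $u\neq\epsilon$ and $u'$ such that $uwu'$ is accepted for every concatenation $w$ of these loops. Put $b=k^l$ and write the set of values of the loops as $d_0+d_1D$, where $\min D=0$ and $\gcd D=1$. Summing a geometric series gives the required form, with $\Lambda=k^{\abs{u'}}d_1$. If $\beta=0$, we fix a nonzero last digit $d$ of $v$, which replaces $(\Lambda,\beta)$ by $(b\Lambda,d/b)$.
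\end{proof}

From now on we fix $b$ and $D$ satisfying \eqref{eq:D}. A \emph{direction} is a primitive vector $x\in\ZZ^2$ with $x_2>0$, and its \emph{slope} is $x_1/x_2$. To a direction we attach the linear form
\[
\ell(z):=x_2z_1-x_1z_2
\]
and an integral linear form $\ell'$ with $\ell'(x)=1$. Then $(\ell,\ell')$ is an automorphism of $\ZZ^2$.

\section{From quotients to characters}\label{sec:Characters}

\begin{proof}[Proof of Thm.\ \ref{thm:A} assuming Thm.\ \ref{thm:B}]
Intersecting $E$ with a level set of $a$, we may assume that $f$ is a nonzero constant on $E$. If $m_1,m_2,n$ are as in Theorem \ref{thm:B} then $f(m_1)f(n)=f(m_2)f(n)\neq0$, so $f(m_1)=f(m_2)\neq0$.

Let $m$ be large and coprime to $\Delta$, and take $M=m^2$. The real numbers $m'$ such that $m/m'$ and $(m+\Delta)/m'$ both lie in $I_M$ fill an interval of length $\gg m/(\log m)^8$. The sieve of Eratosthenes has error term $m^{o(1)}$ here, so this interval contains an integer $m'$ coprime to $m(m+\Delta)$ with $a_0m'\equiv m\pmod\Delta$. Therefore
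\[
f(m)=f(m')=f(m+\Delta)\neq0.
\]
Thus there is $\chi\colon(\ZZ/\Delta\ZZ)^\times\to\CC^\times$ with $f(m)=\chi(m)$ for all large $m$ coprime to $\Delta$.

For any $n$ coprime to $\Delta$, choose a large $m\equiv1\pmod{n\Delta}$ to get $f(n)\chi(1)=f(nm)=\chi(n)$. Taking $n$ large gives $\chi(1)=1$, and hence $f(n)=\chi(n)$ for all $n$ coprime to $\Delta$. Any two reduced classes have coprime representatives, so $\chi$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of Cor.\ \ref{cor:main} assuming Thm.\ \ref{thm:B}]
(\textit{i}) By M\"obius inversion, the number of pairs $m_1,m_2$ covered by Theorem \ref{thm:B} is $\gg M^2\abs{I_M}-O(M\log M)$. Let $\Gamma\subset\QQ_{>0}$ be the group generated by the quotients of elements of $E$. The previous proof applies to multiplicative sequences with values in any abelian group. Applying it to $n\mapsto n\Gamma\in\QQ_{>0}/\Gamma$ gives the second claim.

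(\textit{ii}) Let $\dim E<d<1/2$ and choose $j$ with $k^j\asymp M$. A prefix of an accepted word can be completed to an accepted word with $O(1)$ further digits. Hence the elements of $E$ have $O(M^d)$ different strings of (at most) $j$ leading digits. If $m_1/m_2=e_1/e_2$ with $e_1,e_2\in E$, then the lengths of $e_1$ and $e_2$ differ by $O(\log M)$. This difference, the two strings of leading digits and $m_2$ determine $m_1$ up to $O(1)$. Thus $R_E(M)\ll M^{1+2d}\log M$.
\end{proof}

\section{Smooth directions}\label{sec:Smooth}

Let $\mathbf z_i$ ($i\in\ZZ$) be independent and uniformly distributed on $D^2$. Given a direction $x$ and integers $K,L$, put
\[
\zeta_j:=\sum_{i\geq1}\ell(\mathbf z_{j-i})b^{-i}\in\RR,\qquad
\kappa_j:=\sum_{i\geq0}\ell(\mathbf z_{j+i})b^{i}\in\ZZ_b,\qquad
\omega_j:=\sum_{0\leq i<L}\mathbf z_{j+K+i}b^i\in D_L^2.
\]
For an interval $I\subset\RR$ and for $q\mid b^\infty$, define probability densities on $\RR$ and on $\ZZ_b$ by
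\[
\phi_I(y):=\frac{\PP(y\in\zeta_0+I)}{\abs I},\qquad
\psi_q(y):=q\,\PP(y\in-\kappa_0+q\ZZ_b).
\]
Let $\psi_q^\omega$ be defined like $\psi_q$, but conditionally on $\omega_0=\omega$. This section is devoted to the following result.

\begin{proposition}\label{prop:smooth}
There are $c\in(0,1)$ and positive integers $C_1$ and $C_2\geq10C_1$, depending only on $b$ and $D$, with the following property. Let $A,B\in\QQ^2$ and $l\in\NN$. Let $n$ be sufficiently large and put
\[
L=C_1n,\qquad K=C_2n,\qquad N=n+8K,\qquad\eta=b^{-cn}.
\]
Then there is $v\in D_N^2$, whose $l$ highest and $l$ lowest digits vanish, such that $Ab^N+v+B$ is a nonzero multiple of a direction $x$ satisfying the following.
\begin{enumerate}
\item\label{it:pairs} We have $b^{6K}\leq x_2\leq b^{9K}$ and $x_1=O(x_2)$. At least half of $D_L^2$ can be split into pairs $\{\omega,\omega'\}$ with $0<\abs{\ell(\omega-\omega')}\leq x_2b^{-5K}$.
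\item\label{it:real} We have $\norm{\phi_I-\phi_{I'}}_1\leq\eta$ for all intervals $I,I'\subset[-x_2b^{-K},x_2b^{-K}]$ of length at least $1$.
\item\label{it:adic} We have $\norm{\psi_q^\omega-\psi_{b^K}}_1\leq\eta$ for all $\omega\in D_L^2$ and all $q\leq b^{9K}$ with $b^K\mid q\mid b^\infty$.
\end{enumerate}
\end{proposition}

In this section and the next, implied constants may depend on $A,B,l$ but not on $n$. To obtain smoothness we use most of the digits to get almost full dimension and the remaining ones to get Fourier decay. This idea comes from \cite{Shm14}.

\subsection{Almost full dimension}

We use the following special case of a theorem of Shmerkin.

\begin{theorem}[{\cite[Thm.\ 6.2]{Shm}}]\label{thm:Shm}
Let $0<\lambda<1$ and let $F\subset\RR$ be finite with $\lambda\,\#F\geq1$. Suppose that for some $R$ and infinitely many $m$, the sums $\sum_{i=1}^mt_i\lambda^i$ for distinct $(t_i)\in F^m$ differ by at least $\lambda^{Rm}$. Let $t_1,t_2,\dots$ be independent and uniform on $F$. Then for each $\e>0$ and all intervals $I$ of length at most $1$ we have $\PP(\sum_{i\geq1}t_i\lambda^i\in I)\ll_\e\abs I^{1-\e}$.
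\end{theorem}

Fix $r\geq2$ with $(\#D)^{2(r-1)}>b^r$. Let $Z_j=(Z_{j,1},Z_{j,2})$ be the sum of $\mathbf z_ib^i$ over all $0\leq i<j$ with $i\not\equiv-1\pmod r$.

\begin{lemma}\label{lem:regular}
Let $\e>0$. Each irrational number has a neighbourhood $U\subset\RR$ such that, uniformly in $\tau\in U$, $y\in\RR$ and $j$,
\begin{equation}\label{eq:reg-real}
\PP(\abs{Z_{j,1}-\tau Z_{j,2}-y}\leq1)\ll b^{-(1-\e)j}.
\end{equation}
If $x^*$ is a direction with slope in $U$, then there is $l^*$ such that, uniformly in $y\in\ZZ$, in $j$, and in all directions $x$ congruent to a unit multiple of $x^*$ modulo $b^{l^*}$,
\begin{equation}\label{eq:reg-adic}
\PP(\ell(Z_j)\equiv y\bmod b^j)\ll b^{-(1-2\e)j}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau^*$ be irrational. We apply Theorem \ref{thm:Shm} with $\lambda=b^{-r}$ and $F=D_{r-1}-\tau^*D_{r-1}$, checking the separation as in \cite[Thm.\ 1.6]{Hoc}. If it failed for $R=4$, then for all large $m$ there would be nonzero integer vectors $(p_m,q_m)$ of size $O(b^{rm})$ with $\abs{p_m-\tau^*q_m}<b^{-3rm}$. This forces $p_mq_{m+1}=p_{m+1}q_m$ for large $m$, so $\tau^*$ would be rational.

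Put $\Theta=2\abs{\tau^*}+4$. For $\abs{\tau-\tau^*}\leq1$ let
\[
\gamma_j(\tau):=\sup_y\PP(\abs{Z_{j,1}-\tau Z_{j,2}-y}\leq\Theta).
\]
Revealing first the top $j$ digits and then the bottom $i$ digits gives $\gamma_{i+j}\leq\gamma_i\gamma_j$ for positive multiples $i,j$ of $r$. By Theorem \ref{thm:Shm} with $\e/2$, for a large multiple $i$ of $r$ we have $\gamma_i(\tau)\leq b^{-(1-\e)i}$ whenever $\abs{\tau-\tau^*}\leq b^{-i}$. Since $\gamma_j$ is non-increasing in $j$, this gives \eqref{eq:reg-real}.

Let $\gamma'_j(x)$ be the maximum over $y$ of the left side of \eqref{eq:reg-adic}. It depends only on $x$ modulo $b^j$, up to units. It is again submultiplicative, as we see by revealing the bottom digits first. For $x=x^*$ we have $\ell(Z_j)=O(b^j)$, so \eqref{eq:reg-real} gives $\gamma'_j(x^*)\ll b^{-(1-\e)j}$. It suffices to choose a multiple $l^*$ of $r$ with $\gamma'_{l^*}(x^*)\leq b^{-(1-2\e)l^*}$.
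\end{proof}

Both bounds persist if the omitted class $-1$ is replaced by another class modulo $r$, as we see by conditioning on at most $r$ lowest digits. Omitting $L$ further positions increases the bounds by a factor of at most $b^{2L}$.

\subsection{Choice of the digits}

Let $w(\xi):=\abs{\EE_{d\in D}e^{2\pi id\xi}}^2$. By \eqref{eq:D} there is $c_0>0$ with
\begin{equation}\label{eq:w}
w(\xi)\leq\exp(-c_0\norm\xi^2).
\end{equation}
Call $\xi\in\RR$ \emph{$m$-sparse} if $\norm{b^i\xi}\geq b^{-2}$ for at most $\delta m$ indices $0\leq i<m$. The first $m$ digits of the fractional part of such a number change at most $\delta m$ times. We may therefore fix $\delta>0$ so small that, for large $m$, the $m$-sparse numbers modulo $1$ lie in at most $2^{m/4b}$ intervals of the form $[t/b^m,(t+1)/b^m)$.

We now fix the constants in the following order. Choose $c_1\in(0,1)$ with $b^{-c_1}\geq\exp(-c_0\delta/(2rb^4))$. Choose $C_1$ with $((\#D)^2/b)^{C_1}\geq b^2$. Choose $C_2\geq10C_1$ so that $\delta K\geq2L$ and $c_1K\geq2L+n$. Put $J:=20bK$, and choose $\e>0$, independent of $n$, with $4\e J\leq c_1n$.

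The next lemma is a counting argument of Erd\H{o}s--Kahane type.

\begin{lemma}\label{lem:choice}
In the setting of Proposition \ref{prop:smooth}, one can choose $v$ so that the direction $x$ and its slope $\tau$ satisfy {\normalfont(\ref{it:pairs})}, \eqref{eq:reg-real}, \eqref{eq:reg-adic} and the following.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item There is no $\xi$ with $1/b\leq\abs\xi\leq1$ such that $\xi$ and $\tau\xi$ are both $n$-sparse.
\item There is no integer $t$ with $b\nmid t$ such that $tx_1/b^K$ and $tx_2/b^K$ are both $K$-sparse.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $v=b^{8K}v^++v^-$ with $v^+\in D_n^2$ and $v^-\in D_K^2$. Let $\tau_0$ be the slope of $Ab^n+v^+$.

Since $\cC_\infty$ is uncountable, $A+b^{-l}\cC_\infty^2$ contains a point with nonzero second coordinate and irrational slope. Let the $O(1)$ highest digits of $v^+$ agree with the digits of this point. Then \eqref{eq:reg-real} holds for $\tau$, we have $\tau=O(1)$, and
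\begin{equation}\label{eq:close}
\abs{\tau-\tau_0}\ll b^{-7K-n}.
\end{equation}
The bounded slopes which violate (a) are covered by $O(2^{n/2b})$ intervals of length $b^{-n}$. If the other digits of $v^+$ are random, then $\tau_0$ falls within $b^{-n}$ of a given such interval with probability $O(2^{-n})$. So we can fix $v^+$ such that (a) holds for every $v^-$.

Next, take a fixed $v^0\in\bigcup_jD_j^2$ with at least $l$ trailing zeros, such that the slope of $B+v^0$ lies in one of the neighbourhoods $U$ from Lemma \ref{lem:regular}. For this it is enough to take many digits of a point of $\cC_\infty^2$ with irrational slope, followed by many zeros. Let $v^-\equiv v^0$ modulo a sufficiently large fixed power of $b$. Then \eqref{eq:reg-adic} holds, with $x^*$ the direction of $B+v^0$. Choose the other digits of $v^-$ at random.

Suppose that (b) fails and let $u\equiv tx\pmod{b^K}$. There are at most $2^{K/2b}$ possibilities for $u$, and $u\not\equiv0\pmod b$ because $x$ is primitive. With $d$ a common denominator of $A$ and $B$, we have
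\[
u_2\,d(v^-_1+B_1)\equiv u_1\,d(v^-_2+B_2)\pmod{b^K}.
\]
We claim that for fixed $u$ this has probability $O(2^{-K/b})$. Say that $\nu_p(u_2)<\nu_p(b)$ for a prime $p$. Then $v_2^-$ determines $v_1^-$ modulo $p^{K\nu_p(b)-O(1)}$. Nonzero differences of digits have valuation less than $b$. So if the digits of $v_1^-$ at positions not divisible by $b$ are given, all but $O(1)$ of the others are determined. This proves the claim, and (b) fails with probability $o(1)$. The event $\tau=\tau_0$ also has probability $o(1)$, since in that event $v_2^-$ determines $v_1^-$. Fix $v^-$ avoiding both.

It remains to check (\ref{it:pairs}). Clearly $x_2\ll b^N$. As $\tau_0\neq\tau$ has denominator $O(b^n)$, \eqref{eq:close} gives $x_2\gg b^{7K}$. The map $z\mapsto z_1-\tau_0z_2$ takes $O(b^{n+L})$ values on $D_L^2$, a set with at least $b^{2n+L}$ elements. Hence at least half of $D_L^2$ splits into pairs $\{\omega,\omega'\}$ on which this map is constant. For such a pair, $z=\omega-\omega'$ has $0<\abs{z_2}\leq b^L$ and $\abs{\ell(z)}=x_2\abs{\tau-\tau_0}\abs{z_2}$.
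\end{proof}

\begin{proof}[Proof of Prop.\ \ref{prop:smooth}]
Take $x$ from Lemma \ref{lem:choice}, and put $c=c_1/5$.

(\ref{it:real}) Let $\Phi$ be the Fourier transform of the law of $\zeta_0/x_2$. For $j>n$ and $1/b\leq\abs\xi\leq1$ we have
\[
\abs{\Phi(b^j\xi)}^2\leq\prod_{0\leq i<j}w(b^i\xi)\,w(b^i\tau\xi).
\]
By (a) and \eqref{eq:w}, the product over the indices in some class modulo $r$ is at most $b^{-c_1n}$. For each class, the product over the other indices is the squared modulus of the Fourier transform of a law which satisfies \eqref{eq:reg-real}. Integrating against a Fej\'er kernel, we see that its integral over $[-1,1]$ is $O(b^{-(1-\e)j})$. Therefore
\[
\int_{b^n\leq\abs\xi\leq b^J}\abs{\Phi(\xi)}^2d\xi\ll b^{\e J-c_1n}\leq b^{-c_1n/2}.
\]
The density $x_2\phi_I(x_2\,\cdot)$ has Fourier transform $\Phi\Phi_I$, where $\Phi_I$ is the transform of the uniform law on $I/x_2$. We have $\Phi_I(\xi)=1+O(b^{n-K})$ for $\abs\xi\leq b^n$, and $\abs{\Phi_I(\xi)}\leq b^{9K}/\abs\xi$ for $\abs\xi\geq b^J$. By Plancherel's theorem, any two of these densities differ by $O(b^{-c_1n/4})$ in $L^2$. Their supports are bounded, so the same holds in $L^1$.

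(\ref{it:adic}) The Fourier coefficients of $\psi_q^\omega-\psi_{b^K}$ vanish except at frequencies $\xi=t/b^j$ with $K<j\leq J$ and $b\nmid t$. There the squared modulus of the coefficient is at most
\[
\prod_{0\leq i<j,\ i\notin[K,K+L)}w(b^ix_1\xi)\,w(b^ix_2\xi).
\]
By (b), at least $\delta K-L\geq\delta K/2$ of these indices have $\norm{b^ix_1\xi}\geq b^{-2}$ or $\norm{b^ix_2\xi}\geq b^{-2}$. So the product over some class modulo $r$ is at most $b^{-c_1K}$. By Parseval's identity and \eqref{eq:reg-adic}, the sum over $t\bmod b^j$ of the product over the other indices is $O(b^{2L+2\e j})$. Hence
\[
\norm{\psi_q^\omega-\psi_{b^K}}_2^2\ll b^{2L+2\e J-c_1K}\leq b^{-n/2}.\qedhere
\]
\end{proof}

\section{Complete directions}\label{sec:Complete}

Let $\bA:=\RR\times\ZZ_b$, and write its elements as $s=(s_\infty,s_b)$. Rationals with denominator coprime to $b$ are embedded in $\bA$ diagonally. The group $\bS:=\bA/\ZZ$ is compact, and multiplication by $b$ is an automorphism of it.

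\begin{definition}\label{def:complete}
A direction $x$ is \emph{complete} if there are $W=b^H$ and a bounded open set $\cO\subset\bA$ with $\cO+\ZZ=\bA$ such that the following holds. Whenever $s,s'\in\cO$ and $t=Ws'-s$ is an integer, the set
\[
F_t:=\{z\in D_H^2:\ell(z)=t\}
\]
is nonempty, and $W$ lies in the group generated by the numbers $\ell'(z-z')$ with $z,z'\in F_t$.
\end{definition}

The set $\cO$ plays a role similar to that of the recurrent compact sets of Moreira and Yoccoz \cite{MY}.

\begin{proposition}\label{prop:complete}
If $n$ is sufficiently large, the direction $x$ from Proposition \ref{prop:smooth} is complete.
\end{proposition}

We keep the notation of Section \ref{sec:Smooth} throughout this section, and $o(1)$ refers to $n\to\infty$.

\subsection{The graph of carries}

Let $p\geq1$ be coprime to $b$. For $z\in\ZZ^2$ write $[z]:=(\ell(z),\ell'(z))\in\ZZ\times\ZZ/p\ZZ$. Consider the directed graph on $\bA\times\ZZ/p\ZZ$ with an edge
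\[
S\longrightarrow(S+[z])/b\qquad(z\in D^2)
\]
whenever the division is possible. A \emph{layer} is the set of vertices lying over one point of $\bS$. Edges lead from the layer over $\theta$ to the layer over $\theta/b$. We write $V_j$ for the layer over $\theta/b^j$; all estimates will be uniform in $\theta$.

Put $I_0:=[0,b^{4K})$. Let $\pi$ be the measure which gives mass $\phi_{I_0}(s_\infty)\psi_{b^K}(s_b)/p$ to each vertex with first coordinate $s$.

Let $q$ be as in Proposition \ref{prop:smooth}(\ref{it:adic}), and let $I\subset[-x_2b^{-K},x_2b^{-K}]$ be a half-open interval whose length is a multiple of $q$. The random set
\[
\cB_j(I,q):=\{(s,y)\in V_j:\ s_\infty\in\zeta_j+I,\ s_b\in-\kappa_j+q\ZZ_b\}
\]
has exactly $p\abs I/q$ elements. A \emph{sample} from it is obtained by first drawing the digits $\mathbf z_i$ and then drawing a uniform element. Note that $\pi$ restricted to $V_j$ is the law of a sample from $\cB_j(I_0,b^K)$, so each layer has measure $1$.

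\begin{lemma}\label{lem:sample}
The law of a sample from $\cB_j(I,q)$ is within $O(\eta+b^K/\abs I)$ of $\pi$. The same holds conditionally on any value of $\omega_j$.
\end{lemma}
\begin{proof}
The conditional law is $\phi_I(s_\infty)\psi_q^\omega(s_b)/p$. The sum of $\phi_I$ over any progression with step $q$ equals $1/q$. So replacing $\psi_q^\omega$ by $\psi_{b^K}$ costs at most $\eta$, by (\ref{it:adic}). The function $\phi_I$ has variation at most $2/\abs I$. Comparing sums over progressions with step $b^K$ to integrals, we see that replacing $\phi_I$ by $\phi_{I_0}$ then costs at most $\norm{\phi_I-\phi_{I_0}}_1+2b^K/\abs I+2b^{-3K}$. We conclude by (\ref{it:real}).
\end{proof}

\subsection{Linking large sets}

The following lemma is the heart of the argument. It is essential that it holds for every $\theta$, and not just for most $\theta$.

\begin{lemma}\label{lem:link}
Let $R\in\NN$ be fixed, let $n$ be large and suppose that $\log p\leq n^R$. If $j\geq n^{4R+5}$, then any two sets $\cA\subset V_0$ and $\cA'\subset V_j$ of measure at least $1/10$ are joined by a path.
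\end{lemma}
\begin{proof}
Put $T=n^{2R+1}$ and $T'=n^3T^2=n^{4R+5}$. Let $\cA_j\subset V_j$ be the set of descendants of $\cA_0=\cA$. We will show that
\begin{equation}\label{eq:monotone}
\pi(\cA_{j+1})\geq\pi(\cA_j)-O(\eta),
\end{equation}
and that $\pi(\cA_0)\geq1/20$ implies $\pi(\cA_{T'})=1-o(1)$. Since $T'\eta=o(1)$, the lemma follows by using \eqref{eq:monotone} for fewer than $T'$ steps and then using the second statement repeatedly.

\smallskip\noindent\emph{Step 1: a stretch without growth.}
Let $S_j$ be a sample from $\cB_j(I_0,b^{3K})$. Following the edges labelled $\mathbf z_j,\mathbf z_{j+1},\dots$ for $i\leq2K$ steps leads to a sample from $\cB_{j+i}(b^{-i}I_0,b^{3K-i})$. By Lemma \ref{lem:sample}, the case $i=1$ gives \eqref{eq:monotone}.

Let $\sigma_j$ be the probability that $S_j\notin\cA_j$ but the vertex reached after $2K$ steps lies in $\cA_{j+2K}$. Then $\sigma_j=\pi(\cA_{j+2K})-\pi(\cA_j)+O(\eta)$, so $\sum_{j<T'}\sigma_j\ll n$. Hence there are $T$ consecutive indices below $T'$ over which the sum of $\sigma_j$ is $O(1/(n^2T))$. We renumber the layers so that these indices are $0,\dots,T-1$. In view of \eqref{eq:monotone}, it suffices to prove that
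\begin{equation}\label{eq:goal}
\pi(\cA_0)\,(1-\pi(\cA_T))=o(1).
\end{equation}

Let $\sigma_j(\omega)$ be the probability defining $\sigma_j$, conditioned on $\omega_j=\omega$. By averaging, one of the pairs $\{\omega,\omega'\}$ from (\ref{it:pairs}) satisfies
\begin{equation}\label{eq:stall}
\sum_{0\leq j<T}(\sigma_j(\omega)+\sigma_j(\omega'))\ll\frac1{n^2T}.
\end{equation}
Order the pair so that $Q:=b^K\ell(\omega-\omega')$ is positive, and put $\gamma:=b^K[\omega-\omega']$. Note that $b^K\mid Q$ and $Q\leq x_2b^{-4K}$.

\smallskip\noindent\emph{Step 2: invariance under $\gamma$.}
Condition on $\omega_j=\omega$. Replace $S_j$ by $S_j+\gamma$, and replace the digits which form $\omega_j$ by those of $\omega'$. This does not change the vertex reached after $2K$ steps. It decreases $\kappa_j$ by $Q$. So the new vertex and digits are distributed as a sample from $\cB_j(Q+I_0,b^{3K})$ and its digits, conditioned on $\omega_j=\omega'$.

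Given the digits $\mathbf z_i$ with $i\geq j$, this sample has law $b^{3K}\phi_{Q+I_0}(s_\infty)/p$ on a fixed class modulo $b^{3K}$. Replacing $Q+I_0$ by $I_0$ changes this law by at most $\eta+4b^{-K}$, as in the proof of Lemma \ref{lem:sample}. Now, if $S_j\in\cA_j$ and $S_j+\gamma\notin\cA_j$, then the event defining $\sigma_j$ occurs for the new vertex and digits. By the conditional form of Lemma \ref{lem:sample}, we conclude that
\[
\pi\{S\in\cA_j:S+\gamma\notin\cA_j\}\leq\sigma_j(\omega')+O(\eta).
\]
Fix an integer $P\in[nT,nT+b]$ coprime to $b$. For $0\leq u\leq bP$, the translate of $\pi$ by $u\gamma$ is the law of a sample from $\cB_j(uQ+I_0,b^K)$, so it is within $O(\eta)$ of $\pi$. Therefore
\begin{equation}\label{eq:invariant}
\pi\{S\in\cA_j:S+u\gamma\notin\cA_j\text{ for some }0\leq u\leq bP\}\ll P(\sigma_j(\omega')+\eta).
\end{equation}

\smallskip\noindent\emph{Step 3: a stationary walk.}
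Let $q$ be the largest divisor of $Q$ with $q\mid b^\infty$, so that $PQ\ZZ_b=q\ZZ_b$. Put $\cB_j:=\cB_j([0,PQ),q)$. For each $Y\in\cB_j$ there is a unique integer $0\leq u<b$ such that
\[
(Y+uP\gamma+[\mathbf z_j])/b\in\cB_{j+1}.
\]
Indeed, the $b$-adic condition determines $u$, and the real condition then holds automatically. One can read off $u$ from the real coordinate of the image, so this defines a bijection $\cB_j\to\cB_{j+1}$.

Let $Y_0$ be a sample from $\cB_0$ and let $Y_1,Y_2,\dots$ be its successive images. Each $Y_j$ is a sample from $\cB_j$, so its law is within $O(1/P)$ of $\pi$. Also, $Y_{j+1}$ is a successor of $Y_j+uP\gamma$. By \eqref{eq:stall} and \eqref{eq:invariant},
\[
\PP(Y_0\in\cA_0,\ Y_T\notin\cA_T)\ll\frac TP+\frac P{n^2T}+PT\eta=o(1).
\]
To get \eqref{eq:goal}, it remains to show that $Y_0$ and $Y_T$ are independent up to an error $o(1)$.

\smallskip\noindent\emph{Step 4: independence.}
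Let $G$ be the largest quotient of $(\ZZ\times\ZZ/p\ZZ)/\langle P\gamma\rangle$ whose order is coprime to $b$. Then $\#G=pPQ/q\geq pP$ and $\log\#G\ll n^R$. A choice of base point gives a map $V_T\to G$, which is a bijection on every possible value of $\cB_T$.

Recall that $J=20bK$. The digits $\mathbf z_i$ with $i\geq J$ are independent of $Y_0$ and of the earlier digits, because $q\mid b^J$. Condition on $Y_0$ and on all digits other than those with $J\leq i<T-J$. Then the image of $Y_T$ in $G$ is a constant plus $\sum_{J\leq i<T-J}b^{i-T}[\mathbf z_i]$.

This sum is equidistributed, by the argument of \cite{CDG}. Indeed, the map $z\mapsto b^{-T}[z]$ sends $\ZZ^2$ onto $G$. A nontrivial character of $G$ pulls back to $z\mapsto e^{2\pi i(\xi_1z_1+\xi_2z_2)}$, where some $\xi\in\{\xi_1,\xi_2\}$ is a non-integer whose denominator is coprime to $b$ and at most $\#G$. Among any $O(\log\#G)$ consecutive indices $i$ there is one with $\norm{b^i\xi}\geq1/(2b)$. By \eqref{eq:w}, the corresponding Fourier coefficient of our sum is at most $\exp(-c'T/n^R)=o(1/\#G)$, for some $c'>0$. So the conditional law of the image of $Y_T$ is within $o(1)$ of uniform.

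Finally, define $\cB^*$ like $\cB_T$, but with the digits $\mathbf z_i$, $i<T-J$, deleted from $\zeta_T$. This changes $\zeta_T$ by less than $1$. So, outside a set of $O(p)$ elements of $G$ determined by $\cB^*$, each element has the same representative in $\cB_T$ as in $\cB^*$. Hence the conditional law of $Y_T$ is within $o(1)$ of the uniform law on $\cB^*$. Since $\cB^*$ is independent of $Y_0$, we are done.
\end{proof}

\subsection{Linking single vertices}

Lemma \ref{lem:link} says that the descendants of a set of measure at least $1/10$ have measure greater than $9/10$ at every depth $\geq n^{4R+5}$. It says the same about ancestors.

\begin{lemma}\label{lem:halving}
Let $R,n,p$ be as in Lemma \ref{lem:link}. Let $\cA$ be a set of at most $2^m$ vertices in one layer, whose descendants at some depth $j\geq0$ have measure at least $1/10$. Then $\cA$ contains a vertex whose descendants have measure greater than $9/10$ at every depth $\geq j+(m+1)n^{4R+5}$. The same holds for ancestors.
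\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being Lemma \ref{lem:link}. At depth $j+n^{4R+5}$ the descendants of $\cA$ have measure greater than $9/10$. Split $\cA$ into two sets of size at most $2^{m-1}$. At this depth the descendants of one of them have measure at least $1/10$, and we apply the inductive hypothesis to it.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{prop:complete}]
Take first $p=1$ and $R=1$, and put $H_1=n^{11}$. Let $\cO$ be the set of $s\in\bA$ of positive mass whose descendants at depth $H_1$ and whose ancestors at depth $H_1$ both have measure greater than $9/10$. This set is bounded. It is open, because $\zeta_0$ has no atoms and so the mass is a continuous function on $\bA$.

Each layer has $b^{O(n)}$ vertices of positive mass. By Lemma \ref{lem:halving}, those which fail the condition on descendants have measure less than $1/10$, and likewise for ancestors. Hence $\cO$ has measure greater than $4/5$ in every layer. In particular $\cO+\ZZ=\bA$.

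Put $H=2n^{80}$. Let $s,s'\in\cO$ and suppose that $t=b^Hs'-s\in\ZZ$. We may take $s\in V_0$ and $s'\in V_H$, and then $F_t$ is the set of labels of paths from $s$ to $s'$. The ancestors of $s'$ in $V_{2H_1}$ have measure greater than $9/10$, so they include some $s''\in\cO$. The vertices of $V_{H_1}$ which are descendants of $s$ and ancestors of $s''$ have measure greater than $4/5$. Each vertex has mass at most $b^{-3K}$, so there are at least two of them. We obtain distinct $z,z'\in F_t$ which differ only in the lowest $2H_1$ digits. Then $z-z'=dx$, where $d=\ell'(z-z')$ and $0<\abs d\leq b^{2H_1}$.

Now let $p\nmid b$ be a prime factor of $d$, so that $\log_2p\leq n^{12}$. Apply Lemma \ref{lem:halving} with $R=12$ to the set $\{s\}\times\ZZ/p\ZZ$. For some $y$, the descendants of $(s,y)$ in $V_{H/2}$ have measure greater than $9/10$. Likewise, for some $y'$, the ancestors of $(s',y')$ in $V_{H/2}$ have measure greater than $9/10$. Adding $b^{-j}$ to the second coordinate on $V_j$ preserves the edges and $\pi$, so the same is true for all $y$ and $y'$. Thus $(s,0)$ is joined to every $(s',y')$, which means that $\ell'$ takes all values modulo $p$ on $F_t$.

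It follows that the greatest common divisor of the differences of values of $\ell'$ on $F_t$ divides both $d$ and a power of $b$. Being at most $b^{2H_1}$, it divides $b^H$.
\end{proof}

\section{Quotients}\label{sec:Quotients}

Let $x$ be a complete direction, with $H,W,\cO$ and $F_t$ as in Definition \ref{def:complete}. Implied constants may now depend on all of these. For $\rho\in\bA$ put $\ell_\rho:=\ell+\rho\ell'$. A \emph{$\rho$-path} of length $j$ from $s\in\bA$ to $s'\in\bA$ is an element $z\in D_j^2$ with
\[
s+\ell_\rho(z)=b^js'.
\]
Paths can be concatenated. Since $\bS$ is compact, there is a compact set $\cK_0\subset\cO$ with $\cK_0+\ZZ=\bA$.

\subsection{Perturbing a complete direction}

\begin{lemma}\label{lem:continue}
Let $\rho\in\bA$ be sufficiently close to $0$. Then each $s\in\cO$ is the start of a $\rho$-path of length $H$ which ends in $\cO$, and the end of one which starts in $\cO$.
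\end{lemma}
\begin{proof}
Choose $s^+\in\cK_0$ with $t=Ws^+-s\in\ZZ$. Any $z\in F_t$ leads from $s$ to $s^++\rho\ell'(z)/W\in\cO$. Similarly, choose $s^-\in\cK_0$ with $t=Ws-s^-\in\ZZ$. Any $z\in F_t$ leads from $s^--\rho\ell'(z)\in\cO$ to $s$.
\end{proof}

For rational $\rho$ we can prescribe both ends of the path.

\begin{proposition}\label{prop:connect}
For each compact $\cK\subset\cO$ there is $l$ such that the following holds for all large $M$. Let $\rho\in b^l\ZZ_b$ be a rational with denominator $g$ and $\abs\rho\leq(\log M)^{-8}$. Let $N\leq M^4$ be a multiple of $g$ coprime to $b$, and let $s,s'\in\cK\cap g^{-1}\ZZ$. Then there is a family of $\rho$-paths $z$ from $s$ to $s'$, all of the same length, on which $\ell'(z)\bmod N$ takes all $N/g$ values in one class modulo $g$.
\end{proposition}
\begin{proof}
Put $T=\lceil(\log M)^7\rceil$ and $U=2\max_{z\in D_H^2}\abs{\ell'(z)}+2$. The map $X\mapsto\rho X$ sends $\ZZ/N\ZZ$ onto $g^{-1}\ZZ/\ZZ\subset\bS$ and commutes with division by $W$. Let $X_0$ and $X_{2T}$ be arbitrary preimages of the classes of $s$ and $s'$. It suffices to find a $\rho$-path $z$ of length $2TH$ from $s$ to $s'$ with
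\begin{equation}\label{eq:residue}
X_0+\ell'(z)\equiv W^{2T}X_{2T}\pmod N.
\end{equation}
We run a random walk from each end and show that the two can meet.

\smallskip\noindent\emph{Step 1: lifts.}
Choose $l_0,m_0\in\NN$ with $(\cK\cup\cK_0)+[-1/m_0,1/m_0]\times b^{l_0}\ZZ_b\subset\cO$, and take $l=l_0+H$. Project $\bS$ to the circle $\RR/b^{l_0}\ZZ$ by $\theta\mapsto\theta_\infty-(\theta_b\bmod b^{l_0})$, and cut the circle into arcs of length $1/m_0$. The preimage of an arc is the bijective image of a box $[y,y+1/m_0)\times b^{l_0}\ZZ_b$, and some integer translate of this box lies in $\cO$. Choosing such a translate for each arc gives a section $\lambda\colon\bS\to\cO$ of the quotient map.

Call $\theta\in\bS$ \emph{interior} for $\lambda$ if its projection is at distance greater than $U\abs\rho$ from the ends of the arcs. In this case
\begin{equation}\label{eq:interior}
\lambda(\theta+\rho u)=\lambda(\theta)+\rho u\qquad\text{for all }u\in W^{-1}\ZZ\text{ with }\abs u\leq U.
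\end{equation}
Let $\lambda_1,\dots,\lambda_{2T-1}$ be such sections, for independent uniformly random rotations of the partition into arcs. Choose $\lambda_0$ so that $s$ projects to the midpoint of an arc and $\lambda_0(\rho X_0)=s$. Choose $\lambda_{2T}$ in the same way for $s'$.

\smallskip\noindent\emph{Step 2: the walks.}
For $X\in\ZZ/N\ZZ$ put
\[
t_j(X):=W\lambda_{j+1}(\rho X/W)-\lambda_j(\rho X)\in\ZZ.
\]
This takes $O(1)$ values. Call $X$ \emph{$j$-safe} if $\rho X$ is interior for $\lambda_j$ and $\rho X/W$ is interior for $\lambda_{j+1}$. Then $t_j(X+u)=t_j(X)$ for all integers $u$ with $\abs u\leq U$.

The forward walk starts at $X_0$. For $0\leq j<T$, it is killed if $X_j$ is not $j$-safe. Otherwise it moves to $X_{j+1}=(X_j+\ell'(z))/W$, with $z$ uniform in $F_{t_j(X_j)}$.

The backward walk starts at $X_{2T}$. For $2T>j\geq T$, it is killed if $WX_{j+1}$ is not $j$-safe. Otherwise it moves to $X_j=WX_{j+1}-\ell'(z)$, with $z$ uniform in $F_{t_j(WX_{j+1})}$.

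In both cases \eqref{eq:interior} shows that $z$ is a $\rho$-path from $\lambda_j(\rho X_j)$ to $\lambda_{j+1}(\rho X_{j+1})$. So we obtain \eqref{eq:residue} as soon as both walks can reach the same $X_T$.

If the forward walk is killed at step $j$, then for $i=j$ or $i=j-1\geq0$ the projection of $\rho X_i/W$ is within $2U\abs\rho$ of an end of an arc of $\lambda_{i+1}$. Since $X_i$ is independent of $\lambda_{i+1}$, this has probability $O(\abs\rho)$. The same reasoning applies to the backward walk. As $T\abs\rho=o(1)$, we can fix the sections so that each walk survives with probability $1-o(1)$.

\smallskip\noindent\emph{Step 3: spreading.}
Let $\mu_j$ be the law of $X_j$ for either walk, a function on $\ZZ/N\ZZ$ of total mass $1-o(1)$. We will show that
\begin{equation}\label{eq:flat}
\norm{\mu_T}_2^2\leq(1+o(1))/N.
\end{equation}
By the Cauchy--Schwarz inequality, each walk can then reach more than $N/2$ values of $X_T$, which finishes the proof.

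A step of either walk consists of a dilation and of an operation
\[
f\longmapsto f^*:=\sum_tf_t*\upsilon_t.
\]
Here $f_t$ is the restriction of $f$ to the $j$-safe points with $t_j=t$, and $\upsilon_t$ is the law of $\pm\ell'(z)$ for $z$ uniform in $F_t$. For the forward walk $f=\mu_j$ and $f^*=\mu_{j+1}(\cdot/W)$. For the backward walk these two are interchanged. The supports of the functions $f_t$ are at mutual distances greater than $1$, and so are those of the functions $f_t*\upsilon_t$. Hence
\begin{equation}\label{eq:energy}
\norm f_2^2-\norm{f^*}_2^2=\Big\|f-\sum_tf_t\Big\|_2^2+\frac12\sum_t\EE_{z,z'\in F_t}\norm{f_t(\cdot+\ell'(z-z'))-f_t}_2^2.
\end{equation}
In particular $\norm{\mu_j}_2^2$ decreases along the walk. It stays between $1/(4N)$ and $1$.

Put $T_0=\lceil4\log_WM\rceil+4$. There are $T_0$ consecutive steps over which $\norm{\mu_j}_2^2$ changes by a factor $1-O((\log M)^{-5})$. On this stretch, let $\approx$ denote equality up to $O((\log M)^{-5/2}\norm{\mu_j}_2)$ in $\ell^2$. By \eqref{eq:energy}, we have $f\approx\sum_tf_t$, and $f_t*\upsilon_t\approx f_t(\cdot+u_t)$ for some $u_t=O(1)$. By \eqref{eq:energy} and completeness, we also have $f_t(\cdot+W)\approx f_t$. So both $f$ and $f^*$ are approximately invariant under translation by $W$, which gives
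\[
\mu_{j+1}(\cdot+1)\approx\mu_{j+1}.
\]
Thus, at each step of the stretch except the one with least index, one of $f$ and $f^*$ is approximately invariant under translation by $1$. As the supports are separated, the same then holds for each $f_t$. Consequently $f\approx f^*$, that is,
\[
\mu_{j+1}\approx\mu_j(W\,\cdot).
\]

Let $\mu$ be the law $\mu_j$ of least index to which the last relation applies. Combining the two relations, we see that translation by $W^i$, where $W^i\leq N$, changes $\mu$ by $O(T_0(\log M)^{-5/2}\norm\mu_2)$. Each element of $\ZZ/N\ZZ$ is a sum of $O(T_0)$ such powers. So every translation changes $\mu$ by $O((\log M)^{-1/2}\norm\mu_2)$. Averaging over translations, we find that $\mu$ is within $o(\norm\mu_2)$ of a constant, and this constant is at most $1/N$. This proves \eqref{eq:flat}.
\end{proof}

\subsection{The two ends}

Let $\Lambda,\alpha,\beta$ be as in Lemma \ref{lem:reduction}, and put $\ba=(\alpha,\alpha)$ and $\bb=(\beta,\beta)$. Call a direction $x$ \emph{$b$-admissible} if $hx\in\bb+\cC_b^2$ for some invertible $h\in\QQ_b$. Call it \emph{$\infty$-admissible} if $hx\in\ba+\cC_\infty^2$ for some real $h\neq0$.

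Given a complete direction, fix $s^\circ\in\cO$ and a compact neighbourhood $\cK=\cK_\infty\times\cK_b\subset\cO$ of $s^\circ$, where $\cK_\infty$ is an interval and $\cK_b$ is a ball.

\begin{lemma}\label{lem:ends}
Let $x$ be complete.
\begin{enumerate}
\item Suppose that $x$ is $b$-admissible. Then every neighbourhood of $0$ in $\ZZ_b$ contains a nonempty open set $\cP$ for which there are $j$ and $z\in D_j^2$ such that
\[
b^{-j}\ell_\rho(\bb+z)\in\cK
\]
whenever $\rho_b\in\cP$ and $\abs{\rho_\infty}$ is small enough. We can take $j$ arbitrarily large and $\bb+z$ arbitrarily close to $hx$ in $\QQ_b^2$.
\item Suppose that $x$ is $\infty$-admissible. Then for each large $j$ there are $z\in D_j^2$ and an interval $\cI_j$ of length $\gg b^{-j}$, consisting of numbers of size $O(b^{-j})$, such that
\[
-\ell_\rho(\ba b^j+z)\in\cK
\]
whenever $\rho_\infty\in\cI_j$ and $\rho_b$ lies in a neighbourhood of $0$ independent of $j$.
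\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:continue}, there are arbitrarily long $0$-paths $u$ from $\cO$ to $s^\circ$, and $u'$ from $s^\circ$ to $\cO$. If their length is $i$, then
\[
b^{-i}\ell(u)=s^\circ_\infty+O(b^{-i}),\qquad-\ell(u')\equiv s^\circ_b\pmod{b^i}.
\]
Fix such paths, with $i$ large.

(\textit{i}) Let $z$ consist of the $j-i$ lowest digits of $hx-\bb\in\cC_b^2$, with the digits of $u$ above them. The real number $b^{-j}\ell(\bb+z)=s^\circ_\infty+O(b^{-i})$ lies in the interior of $\cK_\infty$. As $j\to\infty$, we have $\ell(\bb+z)\to0$ and $\ell'(\bb+z)\to h$ in $\QQ_b$. So for large $j$ we can take
\[
\cP=\frac{b^j\cK_b-\ell(\bb+z)}{\ell'(\bb+z)}.
\]

(\textit{ii}) Let $z$ consist of the $j-i$ leading digits of $hx-\ba\in\cC_\infty^2$, with the digits of $u'$ below them. For large $j$ we have $\ba b^j+z\in u'+b^i\ZZ_b^2$, which settles the $b$-adic coordinate. In $\RR^2$ we have $\ba b^j+z=b^jhx+O(1)$. Hence $\ell(\ba b^j+z)=O(1)$ and $\ell'(\ba b^j+z)=hb^j+O(1)$. It remains to solve for $\rho_\infty$.
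\end{proof}

Proposition \ref{prop:smooth} directly gives complete directions which are admissible in one of the two senses. We use them to construct one which is admissible in both.

\begin{lemma}\label{lem:both}
There is a complete direction $x$ which is $b$-admissible and $\infty$-admissible, and whose coordinates are coprime to $b$.
\end{lemma}
\begin{proof}
Apply Propositions \ref{prop:smooth} and \ref{prop:complete} with $A=0$, $B=\bb$ and $l$ large. The resulting direction is parallel to $\bb+v$, so it is $b$-admissible. Since $\beta\neq0$, its slope is $b$-adically close to $1$. Take $\cP$ and $z$ from Lemma \ref{lem:ends}(\textit{i}), and let $\rho\in\{0\}\times\cP$. Repeated use of Lemma \ref{lem:continue} extends $z$ to a point $z^\infty\in\cC_b^2$ with $(\ell+\rho_b\ell')(\bb+z^\infty)=0$. The vector $\bb+z^\infty$ is close to $\bb+v$, so its coordinates are invertible in $\QQ_b$. The slope of the kernel of $\ell+\rho_b\ell'$ is a fractional linear function of $\rho_b$, and is a local homeomorphism near $0$. Hence the slopes of those vectors in $\bb+\cC_b^2$ which have invertible coordinates cover a nonempty open set $\Omega_b\subset\ZZ_b^\times$.

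Next apply the same propositions with $A=\ba$ and $B=0$. The resulting direction is parallel to $\ba+b^{-N}v$, so it is $\infty$-admissible. Take $\cI_j$ and $z$ from Lemma \ref{lem:ends}(\textit{ii}) with $j$ large, and let $\rho\in\cI_j\times\{0\}$. Lemma \ref{lem:continue} gives an infinite backward $\rho$-path from $-\ell_\rho(\ba b^j+z)$ which returns to the bounded set $\cO$ every $H$ digits. Writing its digits below those of $z$, we obtain a zero of $\ell+\rho_\infty\ell'$ in $\ba+\cC_\infty^2$. Hence the slopes of the vectors in $\ba+\cC_\infty^2$ cover a nonempty open set $\Omega_\infty\subset(0,\infty)$.

Finally, apply the propositions with integer vectors $A$ and $B$ whose slopes lie in $\Omega_\infty$ and $\Omega_b$ respectively. If $l$ and $n$ are large, then the slope of $Ab^N+v+B$ lies in both $\Omega_\infty$ and $\Omega_b$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:B}]
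Let $x$ be the direction from Lemma \ref{lem:both}; its slope is positive. For a primitive vector $m=(m_1,m_2)$ with $\ell'(m)\neq0$, put $\rho=-\ell(m)/\ell'(m)$. This rational has denominator $g=\abs{\ell'(m)}$, and
\begin{equation}\label{eq:det}
g\,\ell_\rho(z)=\pm(m_2z_1-m_1z_2).
\end{equation}
It is a fractional linear function of $m_1/m_2$ which vanishes at $x_1/x_2$.

Fix $\cP$, $j_1$ and $z^{\mathrm{in}}\in D_{j_1}^2$ as in Lemma \ref{lem:ends}(\textit{i}), with $\cP$ close enough to $0$ for Lemma \ref{lem:ends}(\textit{ii}) and Proposition \ref{prop:connect} to apply. There are $l_1\geq1$ and $a_0$ coprime to $b$ such that $m_1\equiv a_0m_2\pmod{b^{l_1}}$ implies $\rho\in\cP$. Let $\Delta'$ be the part coprime to $b$ of the product of $\Lambda$ and the denominators of $\alpha$ and $\beta$. Put $\Delta=b^{l_1}\Delta'$, and arrange that $a_0\equiv1\pmod{\Delta'}$.

Given $M$, choose $j_3$ with $b^{j_3}\asymp(\log M)^8$ such that all elements of $\cI_{j_3}$ have absolute value at most $(\log M)^{-8}$. Let $z^{\mathrm{out}}\in D_{j_3}^2$ be given by Lemma \ref{lem:ends}(\textit{ii}). Let $I_M$ be the set of slopes for which $\rho\in\cI_{j_3}$. This is an interval of length $\gg(\log M)^{-8}$ near $x_1/x_2$.

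Now let $m_1,m_2$ be as in the statement. The rationals
\[
s=b^{-j_1}\ell_\rho(\bb+z^{\mathrm{in}}),\qquad s'=-\ell_\rho(\ba b^{j_3}+z^{\mathrm{out}})
\]
lie in $\cK$. By \eqref{eq:det} and the congruence $m_1\equiv m_2\pmod{\Delta'}$, the numbers $gs$ and $gs'$ lie in $\ZZ[1/b]\cap\ZZ_b=\ZZ$. Apply Proposition \ref{prop:connect} with $N=gm_1m_2$. For each of the resulting paths $z$, of length $j_2$ say, put
\[
y:=\Lambda\big(\ba b^{j_1+j_2+j_3}+b^{j_1+j_2}z^{\mathrm{out}}+b^{j_1}z+z^{\mathrm{in}}+\bb\big).
\]
By Lemma \ref{lem:reduction} we have $y\in E^2$. Also
\[
\ell_\rho(y)=\Lambda b^{j_1}\big(s+\ell_\rho(z)-b^{j_2}s'\big)=0.
\]
Hence $y=(m_1n,m_2n)$ for a positive integer $n=\ell'(y)/\ell'(m)$. Increasing $\ell'(z)$ by $g$ changes $n$ by $\pm\Lambda b^{j_1}$, which is coprime to $m_1m_2$. So, as $z$ varies, $n$ takes every value modulo $m_1m_2$. In particular we can choose $n$ coprime to $m_1m_2$.
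\end{proof}

\end{document}
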